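\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathscr V}
\newcommand{\LL}{\mathscr L}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\partial}
\newcommand{\bb}[1]{[\![#1]\!]}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Coisotropic varieties of $n$-point Virasoro algebras]{Coisotropic varieties of $n$-point Virasoro algebras and characteristic varieties of their modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

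\begin{abstract}
We classify, up to finite codimension, the irreducible coisotropic subvarieties of the dual of an $r$-point Virasoro algebra, in every genus and at every central charge. Such a variety either has codimension at most $\max(3,r)$, or has finite codimension in a variety swept out by a finite-dimensional family of affine spaces attached to coverings of curves. For one puncture we deduce that the normalized dimensions are $1$ and certain numbers $1-1/d$. At nonzero central charge, on a curve with simple Jacobian, $d$ runs through the Weierstrass semigroup. We also prove a L\"uroth theorem for Poisson subfields and the ascending chain condition for radical involutive ideals. The classification applies to all components of finite multiplicity of characteristic varieties of finitely generated modules.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N=\{1,2,\dots\}$ and the ground field is $\C$ unless another one is named. Two subspaces are \emph{commensurable} if their intersection has finite codimension in both.

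The centerless Virasoro algebra consists of the vector fields on a sphere with two punctures. Replacing the sphere by a compact Riemann surface with any finite nonempty set of punctures leads to the Krichever--Novikov algebras \cite{KN,Sch}. In genus zero their universal central extensions are the $n$-point Virasoro algebras of Cox, Guo, Lu and Zhao \cite{CGLZ}. These authors close by asking for a representation theory at nonzero central charge, and for a substitute for highest weight modules in the absence of a triangular decomposition.

Such questions have a semiclassical form which needs no grading. In the orbit method, two-sided ideals of an enveloping algebra correspond to Poisson subvarieties of the dual of the Lie algebra, and modules correspond to the much larger class of coisotropic subvarieties. For the Virasoro algebra the Poisson subvarieties were classified by Petukhov and Sierra \cite{PS}; see \cite{Ph,PT} for the passage to the enveloping algebra. The linear coisotropic subvarieties amount to subalgebras. Infinite-dimensional subalgebras were classified up to finite codimension by Bell and Buzaglo \cite{BB} for the affine line, and by Buzaglo and Ingalls \cite{BI} for all curves. Many of the known simple Virasoro modules are induced from such subalgebras \cite{MZ,MW,OW}. The subject of this paper is the general coisotropic subvariety, with no assumption of linearity or invariance.

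Let $X$ be a connected smooth affine curve with completion $\overline X$. Let $\Pi=\overline X\setminus X$, $r=|\Pi|$ and $\V=\V_X=\Der\mathcal O(X)$. A projective connection $R$ on $X$ defines an operator $\Lambda$ from $\V$ to quadratic differentials, locally $g\p_z\mapsto(g'''+2Rg'+R'g)dz^2$. A \emph{central charge} is a linear form $\gamma$ on $H^1_{dR}(X)$. It gives the cocycle
\[
\omega(a,b)=\gamma(\Lambda(a)b),
\]
and these cocycles represent all of $H^2(\V,\C)$ \cite{Sk,Sch}. Let $U_\gamma$ be the algebra generated by $\V$ with relations $ab-ba=[a,b]+\omega(a,b)$. Let $S_\gamma$ be the symmetric algebra $S(\V)$ with the Poisson bracket $\{a,b\}=[a,b]+\omega(a,b)$. An ideal $J$ of $S_\gamma$ is \emph{involutive} if $\{J,J\}\subseteq J$. The zero set in $\V^*$ of a radical involutive ideal is \emph{coisotropic}.

Here is the plan of the paper. Section 2 collects properties of $\V$ and describes its \emph{Whittaker pairs} $(\h,\psi)$, that is, its subalgebras $\h$ together with an $\omega$-twisted character $\psi$. In Section 3 we regard the conormal space of an involutive prime as a Lie algebroid and find its formal normal form at the punctures. In Section 4 we use the symmetry of the second fundamental form to show that this normal form depends on only finitely many parameters. This gives the main result, Theorem \ref{main}:
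\begin{quote}
\emph{An irreducible coisotropic subvariety of $\V^*$ either has codimension at most $\max(3,r)$, or has finite codimension in the closure of}
\[
\bigcup_{\theta}\{\chi\in\V^*\mid \chi|_{\h_\theta}=\psi_\theta\},
\]
\emph{where $(\h_\theta,\psi_\theta)$ is a finite-dimensional family of Whittaker pairs. Up to finite codimension, $\h_\theta$ is pulled back along a map of curves $f_\theta\colon X\to Y_\theta$ with $\gamma\circ f_\theta^*=0$.}
\end{quote}
For $r=1$ we then find all possible normalized dimensions, and in particular the least one, which is a semiclassical Bernstein inequality. In Section 5 we show that $S_\gamma$ satisfies the ascending chain condition on radical involutive ideals. This is a one-sided version of the Poisson basis theorem of Le\'on S\'anchez and Sierra \cite{LS}, and it contrasts with the fact that $U(\V)$ is not Noetherian \cite{SW,Bu}. We also describe all Poisson subfields of $\Frac S_\gamma$. Section 6 treats an arbitrary finitely generated $U_\gamma$-module. Every component of its characteristic variety has codimension at most $\max(3,r)$ or infinite codimension, and the components of finite multiplicity obey the main theorem. The structure of components of infinite multiplicity is left open.

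\section{Properties of $\V_X$}

For a field $K\supseteq\C$ put $\V_K=K\otimes\V$. At each $p\in\Pi$ fix a local parameter $t_p^{-1}$ and expand elements of $\V_K$ in $\LL_p=K((t_p^{-1}))\p_{t_p}$. Let $\deg_p$ be the degree for which $\deg_p(t_p^{n+1}\p_{t_p})=n$. Then
\[
\deg_p[a,b]\le\deg_pa+\deg_pb,
\]
with equality if the two degrees differ. Put $\deg a=\max_p\deg_pa$. The spaces $\V^{\le n}=\{a\mid\deg a\le n\}$ are finite-dimensional.

Order the punctures. If $\deg a=n>0$ and $p$ is the first puncture with $\deg_pa=n$, we call $(n,p)$ the \emph{position} of $a$. Set $(n,p)<(m,q)$ if $n<m$, or if $n=m$ and $p$ comes after $q$. For a subspace $N\subseteq\V_K$ let $D_p(N)$ be the set of $n\in\N$ such that $N$ has an element of position $(n,p)$. Each position contributes at most one dimension, so
\begin{equation}\label{count}
\dim N=\dim(N\cap\V_K^{\le0})+\sum_p|D_p(N)|.
\end{equation}
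Call $N$ \emph{almost closed} if for all $a,b\in N$ there is $c\in N$ with
\[
\deg_p(c-[a,b])\le\max(\deg_pa,\deg_pb)\quad\text{for all }p\in\Pi.
\]

We shall often use the following fact. If a subset of $\N$ has at least two elements and is closed under sums of distinct elements, then it contains all large multiples of its greatest common divisor. Degree arguments of this kind appear in \cite{Bu,BI}, and part (c) below is due to Mathieu \cite{M1}.

\begin{lemma}\label{semigroup}
Let $N\subseteq\V_K$ be almost closed.
\begin{enumerate}[(a).]
\item Each $D_p(N)$ is closed under sums of distinct elements. Hence for large $n$, every element of $D_p(N)$ greater than $n$ is a sum $k+m$ with $k,m\in D_p(N)$, $k\le n$ and $k<m$.
\item If $N$ is finite-dimensional, then $\dim N\le\max(3,r)$.
\item If $N$ is a subalgebra, then it is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a,b$ have positions $(k,p),(m,p)$ with $k\ne m$, and take $c$ as above. Then $\deg_qc\le k+m$ for all $q$. The inequality is strict if $q$ precedes $p$, and is an equality for $q=p$. This gives (a), and (c) follows by induction on the position.

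If $\dim N<\infty$, then $|D_p(N)|\le1$ for all $p$. The space $\V^{\le0}$ consists of the vector fields on $\overline X$ vanishing on $\Pi$, so its dimension is at most $\max(3-r,0)$. Now (b) follows from \eqref{count}.
\end{proof}

Extend $\gamma$ and $\omega$ $K$-linearly. A \emph{Whittaker pair over $K$} is a subalgebra $\h\subseteq\V_K$ with a linear map $\psi\colon\h\to K$ such that
\[
\psi([a,b])+\omega(a,b)=0\quad\text{for all }a,b\in\h.
\]
A dominant map of curves $f\colon X_K\to Y$ lets us view $\V_Y$ as an algebra of rational vector fields on $X_K$. We use the following result.

\begin{theorem}[{\cite[Theorem 1.1 and Section 5]{BI}}]\label{BI}
Let $K$ be algebraically closed and let $\h\subseteq\V_K$ be an infinite-dimensional subalgebra. There is a dominant morphism $f\colon X_K\to Y$ of smooth affine curves over $K$ such that $\h$ is a subalgebra of finite codimension in $\V_Y$.
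\end{theorem}

\begin{lemma}\label{pairs}
Let $K$ be algebraically closed and let $f\colon X_K\to Y$ be a dominant morphism of smooth affine curves. There is a Whittaker pair $(\h,\psi)$ with $\h$ of finite codimension in $\V_Y$ if and only if $\gamma\circ f^*=0$ on $H^1_{dR}(Y)$.
\end{lemma}

\begin{proof}
``$\Rightarrow$''. Fix a nonconstant $y\in\mathcal O(Y)$. Let $a,b\in\V_Y$ satisfy $y^ia,y^ib\in\h$ for $0\le i\le3$; this is a condition of finite codimension. The bracket has order one and $\Lambda$ has order three, so
\begin{gather*}
\sum_i(-1)^i\tbinom3i[y^{3-i}a,y^ib]=0,\\
\sum_i(-1)^i\tbinom3i\Lambda(y^{3-i}a)\,y^ib=6\,ab\,(dy)^3.
\end{gather*}
Thus the bilinear form $\gamma f^*(ab\,(dy)^3)$ on $\V_Y$ vanishes on a subspace of finite codimension, and its radical contains some $a\ne0$. So $\gamma f^*$ kills the nonzero $\mathcal O(Y)$-submodule $a\V_Y(dy)^3$ of $\Omega^1(Y)$. By the Chinese remainder theorem every $1$-form is congruent to an exact form modulo this submodule. Hence $\gamma f^*=0$.

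``$\Leftarrow$''. The difference between $R$ and the pullback of a projective connection on $Y$ is a rational quadratic differential $Q$. Choose $0\ne g\in\mathcal O(Y)$ so that $a$ and $Qa$ are regular on $X_K$ for all $a\in\h=g\V_Y$. For $a,b\in\h$, the form $\Lambda(a)b$ differs from a pulled back form by
\[
(2Qa'+Q'a)b=d(Qab)-Q[a,b].
\]
So we may take $\psi(a)=\gamma(Qa)$.
\end{proof}

\section{Conormal algebroids and their normal form}

In this section and in Theorem \ref{rigid} we allow $X$ to be disconnected, as this is needed in Section 5. The field $K\supseteq\C$ is algebraically closed. A derivation $D\in\Der_\C K$ acts on $\V_K$, $K((t_p^{-1}))$ and $\LL_p$ through the coefficients, and it does not raise $\deg_p$.

By an \emph{algebroid} we mean a subspace $N\subseteq\V_K$ with a $K$-linear map $\rho\colon N\to\Der_\C K$ such that
\[
\bb{a,b}:=[a,b]+\rho(a)b-\rho(b)a\in N\quad\text{for all }a,b\in N.
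\]
Every algebroid is almost closed.

Let $P$ be a prime of $S_\gamma$, let $K$ be an algebraic closure of $\Frac(S_\gamma/P)$, and let $\chi\colon S_\gamma\to K$ be the natural map. We extend $\chi|_\V$ linearly to $\V_K$. For a basis $(x_i)$ of $\V$ and $g\in S_\gamma$ put $dg=\sum_i\chi(\p g/\p x_i)\,x_i\in\V_K$. The \emph{conormal space} $N$ of $P$ is the $K$-span of the $dg$ with $g\in P$.

We have $\Omega_{K/\C}=\V_K/N$. Thus $\Der_\C K$ is identified with $(\V_K/N)^*$ by the pairing
\[
\langle D,x\rangle=D(\chi(x)),\qquad x\in\V.
\]
Let $d_n(P)=\trdeg\C(\chi(\V^{\le n}))$. In characteristic zero this gives
\begin{equation}\label{dn}
d_n(P)=\dim\V^{\le n}-\dim(N\cap\V_K^{\le n}),\qquad \operatorname{ht}P=\dim N.
\end{equation}
Finally, let $B(a,b)=\chi([a,b])+\omega(a,b)$. This is a $2$-cocycle on $\V_K$, and $\chi(\{g,h\})=B(dg,dh)$. So $P$ is involutive if and only if $B(N,N)=0$.

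\begin{lemma}\label{conormal}
Let $P$ be an involutive prime.
\begin{enumerate}[(a).]
\item $N$ is an algebroid, with $\rho$ defined by $\langle\rho(a),x\rangle=B(a,x)$.
\item $\langle D,D'a\rangle=\langle D',Da\rangle$ for all $a\in N$ and $D,D'\in\Der_\C K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\rho$ is well defined because $B(N,N)=0$. Differentiating
\[
\{g,h\}=\sum_{i,j}\frac{\p g}{\p x_i}\frac{\p h}{\p x_j}\{x_i,x_j\}
\]
gives $d\{g,h\}=\bb{dg,dh}$. Since $\bb{a,\lambda b}=\lambda\bb{a,b}+\rho(a)(\lambda)b$ for $\lambda\in K$, we get (a).

For (b), apply $D'$ to $\langle D,a\rangle=0$, apply $D$ to $\langle D',a\rangle=0$, subtract, and use $\langle[D,D'],a\rangle=0$.
\end{proof}

The next lemma is a vanishing statement for the first cohomology of a tail of the Witt algebra; compare \cite[Theorem A]{M2}.

\begin{lemma}\label{recurrence}
Let $\delta$ be a positive rational number. Suppose that $c_n\in K$ satisfy
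\begin{equation}\label{rec}
(m-n)c_{m+n}=(m-n-\delta)c_m+(m-n+\delta)c_n
\end{equation}
for all large $m\ne n$. Then there is $\kappa\in K$ with $c_m=\kappa(m+\delta)$ for all large $m$.
\end{lemma}

\begin{proof}
The sequence $m+\delta$ is a solution. So we may fix a large $n>\delta$ and assume $c_n=0$. Put $\alpha(x)=1-\delta/x$. For large $m$,
\[
c_{m+n}=\alpha(m-n)c_m,\qquad c_{m+3n}=\alpha(m-3n)c_m+\alpha(3n-m)c_{3n}.
\]
Computing $c_{m+4n}$ in two ways, we find that
\[
\bigl(\alpha(m-2n)\alpha(m-n)-\alpha(m+2n)\alpha(m-3n)\bigr)c_m
\]
is a rational function of $m$. The factor in front of $c_m$ has a pole at $m=n$, so it is not identically zero. Hence $c_m=C(m)$ for large $m$, where $C$ is rational.

If $C\ne0$ has degree $k$, then $C(m+n)/C(m)=1+kn/m+\cdots$. Comparison with $\alpha(m-n)$ gives $kn=-\delta$, which is impossible as $0<\delta<n$. So $C=0$.
\end{proof}

Let $N$ be an algebroid. For $S\subseteq\Pi$ put
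\[
N(S)=\{a\in N\mid\deg_qa\le0\text{ for all }q\notin S\}.
\]
This is again an algebroid. A \emph{block} is a set $S$ which is minimal with $\dim N(S)=\infty$.

A \emph{coordinate} on $S$ is a tuple $u=(u_p)_{p\in S}$, where $u_p=\tau_p^{e_p}$, $e_p\in\N$, and $\tau_p\in K((t_p^{-1}))$ has a simple pole. A coordinate determines the following objects in $\LL_S=\bigoplus_{p\in S}\LL_p$.

Put $\nu_p=\deg_p/e_p$, and let $O(s)$ be the space of elements with $\nu_p\le s$ for all $p\in S$. Put
\[
E^p_s=u_p^{s+1}\p_{u_p}\quad(s\in e_p^{-1}\Z),\qquad E_n=\sum_{p\in S}E_n^p\quad(n\in\Z),
\]
so that
\begin{equation}\label{shift}
[E^p_s,E_n]=(n-s)E^p_{s+n}.
\end{equation}
Let $H$ be the subalgebra of all series $\sum_{n\le n_0}\lambda_nE_n$. For $\alpha=(p,\sigma)$ with $\sigma\in e_p^{-1}\Z/\Z$, let $\LL_\alpha$ consist of the series in the $E^p_s$ with $s\in\sigma$. Fixing $p_0\in S$, we have
\[
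\LL_S=H\oplus H',\qquad H'=\bigoplus_{\alpha\ne(p_0,0)}\LL_\alpha .
\]
All summands are stable under $\operatorname{ad}E_n$, and the projections onto them preserve each $O(s)$.

For $D\in\Der_\C K$ put $v_D=\sum_pD(u_p)\p_{u_p}\in O(0)$. The derivation $D-v_D$ kills each $u_p$, so it commutes with $E_n$. That is,
\begin{equation}\label{DE}
DE_n=[v_D,E_n].
\end{equation}
A statement about an element of $\V_K$ made ``on $S$'' refers to its expansion in $\LL_S$.

\begin{theorem}\label{normal}
Every block $S$ of an algebroid $N$ has a coordinate with the following properties.
\begin{enumerate}[(a).]
\item For all $a\in N$ we have $a+v_{\rho(a)}\in H$ on $S$. In particular $a\in H+O(0)$ on $S$.
\item For all large $n$, some element of $N(S)$ lies in $E_n+O(n-1)$ on $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p\in S$. Since $N(S\setminus\{p\})$ is finite-dimensional, $\deg_p$ takes infinitely many positive values on $N(S)$. They are closed under sums of distinct elements. Let $e_p$ be their greatest common divisor. Then
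\begin{equation}\label{lin}
\dim\{a\in N(S)\mid\nu_p(a)\le n\}-n\quad\text{is bounded for }n\ge0.
\end{equation}

{\bf Step 1.} \emph{If $a\in N(S)$ and $\nu_p(a)>0$ for some $p\in S$, then all $\nu_q(a)$, $q\in S$, are equal.}

Otherwise we can choose $p,q$ with $s=\nu_p(a)>s'=\max(\nu_q(a),0)$. On elements of large $\nu_p$, the operator $\bb{a,\cdot}$ raises $\nu_p$ by exactly $s$ and raises $\max(\nu_q,0)$ by at most $s'$. Apply its powers to $s$ elements of $N(S)$ on which $\nu_p$ takes consecutive large values. For each large $n$ we obtain an element with $\nu_p=n$ and $\nu_q\le ns'/s+C$, where $C$ is a constant. These elements are linearly independent, which contradicts \eqref{lin} for $q$.

Consequently, two elements of $N(S)$ with the same positive value of $\nu_p$ have proportional leading terms on $S$.

{\bf Step 2.} \emph{Leading terms.}

Begin with $\tau_p=t_p$. For large $n$ choose $a_n\in N(S)$ with leading term $\sum_p\lambda_{p,n}E^p_n$, where $\lambda_{p_0,n}=1$. The leading term of $\bb{a_n,a_m}$ shows that $\lambda_{p,n+m}=\lambda_{p,n}\lambda_{p,m}$ for large $n\ne m$. Hence $\lambda_{p,n}=\lambda_p^n$ for some $\lambda_p\in K^*$. After replacing $u_p$ by $\lambda_pu_p$, the leading term of $a_n$ is $E_n$.

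{\bf Step 3.} \emph{There is a coordinate such that, for every $\delta>0$ and all $n$ large relative to $\delta$, some $a_n\in N(S)$ lies in $E_n+O(n-\delta)$ on $S$.}

Let $e$ be the least common multiple of the $e_p$. We argue by induction on $\delta\in e^{-1}\N$, the case $\delta=1/e$ being Step 2. Suppose that
\[
a_n\in E_n+\sum_pc_{p,n}E^p_{n-\delta}+O(n-\delta-1/e),
\]
where $c_{p,n}=0$ if $e_p\delta\notin\Z$. If $\delta\in\Z$, subtract a multiple of $a_{n-\delta}$ to make $c_{p_0,n}=0$.

For large $n\ne m$, the terms $\rho(a_n)a_m$ and $\rho(a_m)a_n$ lie in $O(n+m-\delta-1/e)$. So the element $\bb{a_n,a_m}-(m-n)a_{n+m}$ of $N(S)$ lies in $O(n+m-\delta)$, and its coefficient of $E^p_{n+m-\delta}$ is
\[
(m-n-\delta)c_{p,m}+(m-n+\delta)c_{p,n}-(m-n)c_{p,n+m}.
\]
These coefficients vanish. If $\delta\notin\Z$, this is because positive values of $\nu_p$ on $N(S)$ are integers. If $\delta\in\Z$, the coefficient at $p_0$ vanishes and Step 1 applies.

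By Lemma \ref{recurrence}, $c_{p,n}=\kappa_p(n+\delta)$ for large $n$. The substitution $u_p\mapsto u_p(1+\kappa_pu_p^{-\delta})$ changes $E_n^p$ into
\[
E^p_n+\kappa_p(n+\delta)E^p_{n-\delta}+\text{lower terms}.
\]
This gives the assertion for $\delta+1/e$ in the new coordinate. The successive substitutions converge, and their limit is the required coordinate.

{\bf Step 4.} \emph{Proof of (a) and (b).}

Let $a\in N$, and choose $s\ge0$ with $a\in O(s)$ on $S$. Fix $\delta$, let $n$ be large, and take $a_n$ from Step 3. By \eqref{DE},
\[
\bb{a,a_n}\in[a+v_{\rho(a)},E_n]+O(n+s-\delta)\quad\text{on }S.
\]
Outside $S$ the degrees of $\bb{a,a_n}$ are bounded independently of $n$. So this element lies in $N(S)$ plus a finite-dimensional space which depends only on $a$. Subtracting multiples of the $a_j$ with $n+s-\delta<j\le n+s$, we see that it lies in $H+O(n+s-\delta)$ on $S$.

By \eqref{shift}, the $H'$-component of $a+v_{\rho(a)}$ therefore lies in $O(s-\delta)$. Since $\delta$ is arbitrary, this proves (a). Part (b) follows from (a) and Step 2.
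\end{proof}

\begin{remark}
Theorem \ref{normal} does not make $H$ algebraic. Take $\V=\C[t]\p$ and a series $u=t^e+\lambda_1t^{e-1}+\cdots$ with algebraically independent coefficients. For $n\in\N$ let $a_n$ be the sum of the terms of degree $\ge0$ in $E_n$, and define $\rho$ by $\rho(a_n)(u)=(E_n-a_n)(u)$. Then $\bb{a_n,a_m}=(m-n)a_{n+m}$, as for the Virasoro symmetries of dispersionless hierarchies. For $e>1$ the resulting $H$ depends on infinitely many parameters. We next show that Lemma \ref{conormal}(b) excludes this for conormal algebroids.
\end{remark}

\section{Classification of involutive prime ideals}

\begin{theorem}\label{rigid}
The conormal space $N$ of an involutive prime is commensurable with a subalgebra $\h\subseteq\V_K$ such that $B(\h,\h)=0$.
\end{theorem}

\begin{proof}
We may assume $\dim N=\infty$. Choose a maximal family of disjoint blocks $S_1,\dots,S_k$, each with a coordinate as in Theorem \ref{normal}. Let $\Pi_0$ be the set of remaining punctures, so that $\dim N(\Pi_0)<\infty$.

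{\bf Step 1.} \emph{Polar parts.}

Fix a large integer $\ell$. By Theorem \ref{normal}, every element of $N$ is congruent modulo $\sum_iN(S_i)$ to one which lies in $O(\ell)$ on every $S_i$. The elements of $N$ with this last property form a finite-dimensional space. Hence the degrees on $\Pi_0$ of all elements of $N$ are bounded by some $\ell_0$, which we also take large.

Let $F\subset\V$ be the finite-dimensional space defined by $\nu_p\le\ell$ on the blocks and $\deg_q\le\ell_0$ on $\Pi_0$. By the Riemann--Roch theorem,
\begin{equation}\label{polar}
\V_K/F_K=\bigoplus_i\LL_{S_i}/O(\ell)\ \oplus\bigoplus_{q\in\Pi_0}\LL_q/\{\deg_q\le\ell_0\}.
\end{equation}
By Theorem \ref{normal}, the image of $N$ is exactly the span of the elements $E_n$, $n>\ell$, of all the blocks. Let $T$ be the space of derivations of $K$ over $\C$ which kill $\chi(F)$. Then $T$ is the space of \emph{all} linear forms on \eqref{polar} which kill these $E_n$.

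{\bf Step 2.} \emph{The symmetry relation.}

Fix a block $S=S_i$, and let $w(D)$ be the $H'$-component of $v_D$. For $n>\ell$ choose $A_n\in N$ whose image in \eqref{polar} is the element $E_n$ of this block. Derivations do not raise degrees. So by \eqref{DE}, the image of $DA_n$ in \eqref{polar} is $[v_D,E_n]$. Lemma \ref{conormal}(b) now gives
\begin{equation}\label{sym}
\langle D,[w(D'),E_n]\rangle=\langle D',[w(D),E_n]\rangle,\qquad D,D'\in T,\quad n>\ell.
\end{equation}

Write $T=T_{\rm out}\oplus\bigoplus_{\alpha\ne(p_0,0)}T_\alpha$. Here $T_{\rm out}$ consists of the forms vanishing on $\LL_S$, and $T_\alpha=(\LL_\alpha/\LL_\alpha\cap O(\ell))^*$. Let $0\ne D\in T_\alpha$ with $\alpha=(p,\sigma)$, and let $m\in\sigma$ be least with $\langle D,E^p_m\rangle\ne0$. Let $0\ne v\in\LL_\alpha\cap O(0)$ have leading term $\mu E^p_{-j}$. Then $m+j$ is an integer greater than $\ell$, and \eqref{shift} shows that
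\begin{equation}\label{first}
\langle D,[v,E_n]\rangle=
\begin{cases}0,&n<m+j,\\ (m+2j)\,\mu\,\langle D,E^p_m\rangle\ne0,&n=m+j.\end{cases}
\end{equation}

{\bf Step 3.} \emph{We have $w(D)=0$ for all $D\in T$.}

If $D\in T_{\rm out}$, the left side of \eqref{sym} is zero for every $D'$, so $w(D)=0$ by \eqref{first}.

Now let $D\in T_\alpha$ and $D'\in T_\beta$, where possibly $\alpha=\beta$. Only the components $w(D')_\alpha$ and $w(D)_\beta$ enter \eqref{sym}. Suppose that $w(D)_\beta\ne0$ for one $D\in T_\alpha$. By \eqref{sym} and \eqref{first}, $w(D')_\alpha\ne0$ for all nonzero $D'\in T_\beta$. In turn, $w(D)_\beta\ne0$ for all nonzero $D\in T_\alpha$.

Let $D_m\in T_\alpha$ and $D'_{m'}\in T_\beta$ be the forms which take the coefficients of degree $m$ and $m'$. The indices run through two infinite arithmetic progressions. Let the leading terms of $w(D_m)_\beta$ and $w(D'_{m'})_\alpha$ have degrees $-j(m)$, $-j'(m')$ and coefficients $\mu(m)$, $\mu'(m')$. Comparing the first nonzero values of the two sides of \eqref{sym}, we get
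\begin{gather*}
m+j'(m')=m'+j(m),\\
(m+2j'(m'))\,\mu'(m')=(m'+2j(m))\,\mu(m).
\end{gather*}
Hence $j(m)=m+c$ and $j'(m')=m'+c$ for a constant $c$, and
\[
\frac{\mu(m)}{\mu'(m')}=\Phi(m,m'):=\frac{m+2m'+2c}{2m+m'+2c}.
\]
Take $m_1'\ne m_2'$. The rational function $\Phi(m,m_1')/\Phi(m,m_2')$ of $m$ is then constant, so it equals its limit $1$. But $\Phi(m,\cdot)$ is injective whenever $3m+2c\ne0$. This contradiction completes Step 3.

{\bf Step 4.} \emph{The subalgebra.}

Let $\mathfrak a\subseteq\V_K$ consist of the elements which lie in $H$ on every block and have degree $\le0$ on $\Pi_0$. It is a subalgebra, and $\mathfrak a\subseteq N+F_K$ by Step 1.

The elements $a\in N$ which have $\rho(a)\in T$ and degree $\le0$ on $\Pi_0$ form a subspace of finite codimension. For such $a$, Step 3 gives $v_{\rho(a)}\in H$ on every block, so $a\in\mathfrak a$ by Theorem \ref{normal}(a). Thus $\mathfrak a$ is commensurable with $N$.

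Let $\h$ be the radical of $B|_{\mathfrak a}$. It is a subalgebra because $B$ is a cocycle. It has finite codimension in $\mathfrak a$ because $B(N,N)=0$.
\end{proof}

From now on $X$ is connected. Let $K_0$ be a finitely generated extension of $\C$, and let $(\h,\psi)$ be a Whittaker pair over $K_0$. We regard it as a family of pairs over a variety with function field $K_0$. Put
\[
P(\h,\psi)=\ker\bigl(S_\gamma\to (K_0\otimes S_\gamma)/(a-\psi(a)\mid a\in\h)\bigr).
\]
This is the ideal of the variety swept out by the affine spaces $\{\chi\mid\chi|_\h=\psi\}$ of the family. It is an involutive prime, being the contraction of an involutive prime of $K_0\otimes S_\gamma$.

For primes $P_0\subseteq P$, we say that $P$ has \emph{finite codimension over} $P_0$ if $d_n(P_0)-d_n(P)$ is bounded. We come to the main result.

\begin{theorem}\label{main}
Let $P$ be an involutive prime of $S_\gamma$. Then exactly one of the following holds.
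\begin{enumerate}[(a).]
\item $\operatorname{ht}P\le\max(3,r)$.
\item There is a Whittaker pair $(\h,\psi)$ over a finitely generated extension $K_0$ of $\C$, with $\dim\h=\infty$, such that $P$ contains $P(\h,\psi)$ and has finite codimension over it.
\end{enumerate}
In case (b), $\overline K_0\otimes_{K_0}\h$ has finite codimension in $\V_Y$ for a dominant morphism $f\colon X_{\overline K_0}\to Y$ of smooth affine curves with $\gamma\circ f^*=0$. Every such morphism occurs.
\end{theorem}

\begin{proof}
If $\dim N<\infty$, then (a) holds by \eqref{dn} and Lemmas \ref{conormal}(a) and \ref{semigroup}(b).

Otherwise let $\h_K$ be the subalgebra given by Theorem \ref{rigid}. It has finitely many generators $a_i$ by Lemma \ref{semigroup}(c). Let $K_0$ be generated over $\C$ by the coefficients of the $a_i$ and the values $\chi(a_i)$. Let $\h$ be the $K_0$-subalgebra generated by the $a_i$.

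On $\h$ we have $\chi([a,b])=-\omega(a,b)\in K_0$. So $\psi=\chi|_\h$ takes values in $K_0$, and $(\h,\psi)$ is a Whittaker pair. By construction $P(\h,\psi)\subseteq P$. Moreover
\[
d_n(P(\h,\psi))\le\trdeg K_0+\dim\V^{\le n}-\dim(\h_K\cap\V_K^{\le n}).
\]
Since $\h_K$ is commensurable with $N$, equation \eqref{dn} gives (b). The same inequality shows that (b) forces infinite height.

The last two assertions follow from Theorem \ref{BI} and Lemma \ref{pairs}, as every Whittaker pair is defined over a finitely generated extension by Lemma \ref{semigroup}(c).
\end{proof}

\begin{example}
Let $\overline X=\mathbb P^1$ and $\Pi=\{a_1,\dots,a_n,\infty\}$, so that $\V$ is the algebra $\V_a$ of \cite{CGLZ}. A central charge has the form $\gamma=\sum_{p\in\Pi}c_p\operatorname{Res}_p$. The morphisms in Theorem \ref{main} are given by a nonconstant rational function $f$ and a nonempty set $\Sigma\subset\mathbb P^1$ with $f^{-1}(\Sigma)\subseteq\Pi$, where $Y=\mathbb P^1\setminus\Sigma$. If $e_p$ is the ramification index of $f$ at $p$, the condition $\gamma\circ f^*=0$ says that
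\[
\sum_{f(p)=y}e_pc_p\quad\text{is independent of }y\in\Sigma.
\]
It is vacuous if $|\Sigma|=1$. For the Virasoro algebra, $f=t$ and $\Sigma=\{\infty\}$ give the pairs which define Verma and Whittaker modules.
\end{example}

\begin{example}
Families cannot be avoided. Let $\V=\C[t]\p$, $\gamma=0$, $K_0=\C(\theta)$ and $\h_\theta=K_0[(t-\theta)^2](t-\theta)\p$. The conormal space of $P(\h_\theta,0)$ is commensurable with $\h_\theta$ after extension of scalars. Since $\h_\theta\cap\h_{\theta+1}=0$, it is not commensurable with any subspace defined over $\C$.
\end{example}

\begin{corollary}\label{spectrum}
Let $\Pi=\{p\}$. For every involutive prime $P$ of $S_\gamma$, the limit $\delta(P)=\lim_nd_n(P)/\dim\V^{\le n}$ exists.
\begin{enumerate}[(a).]
\item The values of $\delta$ are $1$ and the numbers $1-1/\deg f$, where $f\colon X\to Y$ is a dominant morphism of smooth affine curves with $\gamma\circ f^*=0$.
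\item If $\gamma\ne0$, then $\delta(P)\ge1/2$.
\item If $\gamma\ne0$ and the Jacobian of $\overline X$ is simple, the values of $\delta$ are $1$ and the numbers $1-1/d$, where $d$ is a positive element of the Weierstrass semigroup of $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a) of Theorem \ref{main}, which includes $P=0$, we have $\delta(P)=1$. In case (b), $Y$ has a single puncture $y$, over which $f$ is totally ramified. So $\deg_p=(\deg f)\deg_y$ on $\V_Y$, and \eqref{dn} with Riemann--Roch gives $\delta(P)=1-1/\deg f$.

The morphism $f$ is defined over a finitely generated extension of a countable field of definition $k$ of $(X,\gamma)$. This extension embeds in $\C$ over $k$. Hence a morphism of the same degree with $\gamma\circ f^*=0$ exists over $\C$. Together with Lemma \ref{pairs} this proves (a).

If $\deg f=1$ then $f$ is an isomorphism, which gives (b).

In (c) we have $\deg f>1$, so $f$ is ramified at $p$. By the Riemann--Hurwitz formula $\overline Y$ has smaller genus than $\overline X$, hence genus zero because the Jacobian is simple. So $Y=\mathbb A^1$, and $f$ is an arbitrary nonconstant element of $\mathcal O(X)$.
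\end{proof}

\section{Chain conditions and Poisson subfields}

The next proof follows the scheme of the Ritt--Raudenbush basis theorem \cite{Ri}, which was applied to Poisson ideals in \cite{LS}.

\begin{theorem}\label{acc}
The algebra $S_\gamma$ satisfies the ascending chain condition on radical involutive ideals.
\end{theorem}

\begin{proof}
{\bf Step 1.} \emph{For an involutive prime $P$, there are a finite set $A\subset P$ and an element $s\notin P$ such that every involutive prime which contains $A$ but not $s$ contains $P$.}

As variables take a basis of $\V^{\le0}$, followed by one element of each position that occurs, in increasing order. Call a variable $x$ \emph{bound} if modulo $P$ it is algebraic over the earlier variables. The bound variables of positive degree are those at the positions of elements of $N$. Choose $n$ as in Lemma \ref{semigroup}(a), and let $A$ be a finite generating set of the ideal $P\cap S(\V^{\le n})$.

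For each bound $x\in\V^{\le n}$, its minimal polynomial gives $g_x\in P$ whose last variable is $x$ and for which $\p g_x/\p x\notin P$. Let $s$ be the product of these derivatives.

A bound variable $x$ of degree greater than $n$ has position $(k+m,p)$, where $(k,p)$ and $(m,p)$ are the positions of distinct bound variables $y,z$. Define recursively $g_x=\{g_y,g_z\}$. Among the brackets of variables of $g_y$ with variables of $g_z$, only $[y,z]$ reaches the position of $x$. So $g_x$ is linear in $x$, involves no later variable, and its coefficient of $x$ divides a power of $s$. Every involutive prime containing $A$ contains all the $g_x$.

Let $h\in P$. For large $j$, the element $s^jh$ is congruent modulo the $g_x$ to some $h'\in P$ which involves no bound variable of degree greater than $n$. The other variables of degree greater than $n$ are algebraically independent over $S(\V^{\le n})$ modulo $P$. Hence $h'\in(A)$, which proves Step 1.

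{\bf Step 2.} Every minimal prime $P$ of a radical involutive ideal $J$ is involutive. Indeed, for $g,h\in P$ there is $s\notin P$ with $sg,sh\in J$, and $\{sg,sh\}\equiv s^2\{g,h\}$ modulo $P$.

So the smallest radical involutive ideal $\langle A\rangle$ containing a set $A$ is the intersection of the involutive primes containing $A$. It is also the union of the $\langle A'\rangle$ over the finite subsets $A'\subseteq A$. It suffices to show that every radical involutive ideal is $\langle A\rangle$ for a finite $A$.

If not, Zorn's lemma gives a maximal counterexample $J$. For each $g\notin J$ there is then a finite $A_g\subset J$ with $J\subseteq\langle A_g,g\rangle$. If $gh\in J$ with $g,h\notin J$, then $J=\langle A_g,A_h,gh\rangle$. So $J$ is prime. With $A$ and $s$ from Step 1 we get $J=\langle A,A_s\rangle$, a contradiction.
\end{proof}

Our L\"uroth theorem is an application of Theorem \ref{rigid} to two copies of $X$. Let $\Omega$ be an algebraic closure of $\Frac S_\gamma$. For a subfield $K_0\subseteq\Omega$ and a subspace $\h\subseteq\V_{K_0}$, let $K_0(\h)\subseteq\Omega$ be the field generated over $K_0$ by the elements $\sum\lambda_ix_i$ with $\sum\lambda_i\otimes x_i\in\h$.

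\begin{theorem}\label{luroth}
Let $K'\supseteq\C$ be a Poisson subfield of $\Frac S_\gamma$. Then one of the following holds.
\begin{enumerate}[(a).]
\item $\trdeg K'\le\max(3,r)$.
\item There are a finitely generated extension $K_0\subset\Omega$ of $\C$ and an infinite-dimensional subalgebra $\h\subseteq\V_{K_0}$ such that the compositum of $K'$ and $K_0(\h)$ has finite transcendence degree over each of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N'\subseteq\V_\Omega$ be spanned by the $dg$ with $g\in K'$, so that $\dim N'=\trdeg K'$. The computation in Lemma \ref{conormal}(a) shows that $N'$ is an algebroid. If it is finite-dimensional, Lemma \ref{semigroup}(b) gives (a).

Suppose that $\dim N'=\infty$. Take two embeddings $\iota_1,\iota_2$ of $\Omega$ into a field, which agree on $K'$ and whose images are algebraically independent over $K'$. Let $K$ be an algebraic closure of their compositum. On $\V\times\V=\V_{X\sqcup X}$ take the central charge $(\gamma,-\gamma)$, and put $\chi(x,y)=\iota_1(x)-\iota_2(y)$.

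By algebraic independence, the conormal space $N$ of the prime $\ker(\chi\colon S(\V\times\V)\to K)$ is spanned by the pairs $(\iota_1dg,\iota_2dg)$ with $g\in K'$. On two such pairs $B$ takes the value $\iota_1\{g,h\}-\iota_2\{g,h\}=0$. So Theorem \ref{rigid} applies. Projecting to the first factor, we find a subalgebra of $\V_K$ commensurable with $K\otimes_{\iota_1}N'$.

The curve $X$ and the space $N'$ are defined over a countable subfield $k\subset\Omega$. By Lemma \ref{semigroup}(c), our subalgebra is defined over a finitely generated extension of $k$, and this extension embeds in $\Omega$ over $k$. Hence there are $K_0\subset\Omega$, finitely generated over $\C$, and a subalgebra $\h\subseteq\V_{K_0}$ with $\Omega\h$ commensurable with $N'$.

The differentials of $K_0(\h)$ span $\Omega\h+\Omega\,dK_0$, which is also commensurable with $N'$. Since transcendence degree is the rank of differentials, (b) follows.
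\end{proof}

Filter $U_\gamma$ by the number of factors from $\V$. Then $\gr U_\gamma=S_0$ as a Poisson algebra.

\begin{corollary}
A subalgebra $A$ of $U_\gamma$ has Gelfand--Kirillov dimension at most $\max(3,r)$ or infinite. In the second case $K'=\Frac(\gr A)$ satisfies Theorem \ref{luroth}(b).
\end{corollary}

\begin{proof}
It suffices to see that the dimension equals $\trdeg K'$. Elements with algebraically independent symbols give one inequality. If $\trdeg K'=t<\infty$, then $N'$ is finite-dimensional, so $\gr A$ involves only finitely many variables. The exponents of the leading monomials of its elements span a lattice of rank at most $t$. So the dimension of the part of $A$ of filtration degree at most $k$ is bounded by a constant times $k^t$.
\end{proof}

\section{Characteristic varieties of modules}

Let $M$ be a $U_\gamma$-module generated by a finite-dimensional subspace $M_0$, and filter it by $M_{k+1}=M_k+\V M_k$. Its \emph{characteristic variety} is the support of the $S_0$-module $\gr M$. A \emph{component} is a minimal prime $P$ of $\operatorname{Ann}\gr M$, and its \emph{multiplicity} is the length of $(\gr M)_P$. For instance, the module induced from a Whittaker pair $(\h,\psi)$ over $\C$ has $\gr M=S(\V/\h)$. It has the single component $P(\h,0)$, of multiplicity one.

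Gabber's theorem \cite{Ga} is stated for Noetherian rings, so we include a proof of the form we need. The argument is Gabber's, in the matrix version due to F.~Knop.

\begin{lemma}\label{gabber}
A component $P$ of finite multiplicity is involutive.
\end{lemma}

\begin{proof}
Reduce the Rees algebra of $U_\gamma$ and the Rees module of $M$ modulo $\hbar^2$. Commutators in the resulting algebra are central, so we may localize at the elements whose image in $S_0$ is outside $P$. We obtain an algebra $\mathcal B$ and a module $\mathcal M$ with
\[
\mathcal B/\hbar\mathcal B=(S_0)_P,\qquad \hbar\mathcal M\cong\mathcal M/\hbar\mathcal M=Q:=(\gr M)_P.
\]
Let $\mathfrak m$ be the maximal ideal of $(S_0)_P$, and choose $j$ with $\mathfrak m^jQ=0$. Choose a coefficient field $k\subseteq(S_0)_P/\mathfrak m^{2j}$. Fix lifts of its elements to $\mathcal B$, lifting $0$ to $0$. Let $m$ be a column of elements of $\mathcal M$ lifting a $k$-basis of $Q$ adapted to a composition series.

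Let $a,b\in\mathcal B$ lift $g,h\in P$. Then
\[
am=(A+\hbar A')m,\qquad bm=(C+\hbar C')m,
\]
where all matrix entries are among the chosen lifts, and $A,C$ are strictly upper triangular. Hence
\begin{equation}\label{comm}
[a,b]m=Wm+\hbar\bigl([C,A']+[C',A]\bigr)m,
\end{equation}
where $W=CA-AC+[a,C]-[b,A]$ is strictly upper triangular.

Modulo $\hbar$ we have $Wm=0$. The entries of $W$ have their images in $k$ modulo $\mathfrak m^{2j}$, so these images are zero. A product of two lifts of elements of $\mathfrak m^j$ kills $\mathcal M$. Therefore $Wm=\hbar W'm$, with $W'$ strictly upper triangular over $(S_0)_P$.

Dividing \eqref{comm} by $\hbar$, we see that $\{g,h\}$ has trace zero on $Q$ over $k$. This trace is $\dim_kQ$ times the residue of $\{g,h\}$. So $\{g,h\}\in P$.
\end{proof}

\begin{theorem}\label{modules}
Let $P$ be a component of the characteristic variety of a finitely generated $U_\gamma$-module.
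\begin{enumerate}[(a).]
\item The height of $P$ is at most $\max(3,r)$ or infinite.
\item Suppose that $P$ has infinite height and finite multiplicity. Then there are a finitely generated extension $K_0$ of $\C$ and a subalgebra $\h\subseteq\V_{K_0}$ such that $P$ contains $P(\h,0)$ and has finite codimension over it. Over $\overline K_0$, the algebra $\h$ has finite codimension in $\V_Y$ for a dominant morphism $f\colon X_{\overline K_0}\to Y$.
\item If $r=1$ and $P$ is as in (b), then $\delta(P)=1-1/\deg f$.
\end{enumerate}
\end{theorem}

\begin{proof}
A prime of finite height is generated by polynomials in finitely many variables. In that case $(S_0)_P$ is Noetherian, so the multiplicity is finite. Now apply Lemma \ref{gabber} and Theorem \ref{main} to $S_0$. There $\psi$ is an ordinary character, and we may replace $\h$ by $\ker\psi$. Part (c) was computed in the proof of Corollary \ref{spectrum}.
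\end{proof}

\begin{remark}
We do not know whether components of infinite multiplicity are always involutive. If they are, then Theorem \ref{modules}(b) holds for every component of infinite height.
\end{remark}

\begin{remark}
Theorems \ref{main} and \ref{modules} concern varieties, and do not classify simple modules up to isomorphism. They do show what takes the place of a triangular decomposition at the semiclassical level. Up to finite codimension and finitely many parameters, it is a map of curves $f\colon X\to Y$ with $\gamma\circ f^*=0$.
\end{remark}

\end{document}
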